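\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\wt}{wt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}

\title{The Second-largest Component in Percolated Irregular Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Cartesian product of $t$ graphs of bounded degree, let $d$ be its average degree, and let $p=\frac{1+\epsilon}{d}$. Under a mild isoperimetric assumption, Diskin, Erde, Kang and Krivelevich proved that $G_p$ typically has a giant component and that all other components have order $o(|G|)$. They asked whether the second-largest component can be polynomially large.

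We determine the optimal exponent. If the base graphs have isoperimetric constant at least $t^{-1}\log^{15}t$, then with high probability all components other than the giant have order $o(\sqrt{|G|})$. The exponent $\frac12$ cannot be lowered, even for powers of a fixed graph, which answers their question. The isoperimetric assumption is optimal up to the logarithmic factor: under any assumption of order $o(1/t)$, the second-largest component can have order $|G|^{1-o(1)}$.
\end{abstract}

\section{Introduction and main results}

In bond percolation, introduced by Broadbent and Hammersley \cite{BH}, one forms a random subgraph $G_p$ of a host graph $G$ by keeping each edge independently with probability $p$. Write $L_1$ and $L_2$ for the largest and second-largest components of $G_p$. Let $d$ be the average degree of $G$ and let $p=\frac{1+\epsilon}{d}$. For the complete graph, Erd\H{o}s and R\'enyi \cite{ER} showed that typically $|L_1|=(1+o(1))y(\epsilon)|G|$ and $|L_2|=O(\log|G|)$, where $y(\epsilon)$ is the positive root of $y=1-e^{-(1+\epsilon)y}$. The same holds for the hypercube, by work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and of Bollob\'as, Kohayakawa and \L uczak \cite{BKL}.

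Lichev \cite{L} began the study of percolation on general Cartesian products $G=\square_{j=1}^tG^{(j)}$. The vertex set of $G$ is the product of the vertex sets of the \emph{base graphs} $G^{(j)}$, and an edge changes one coordinate along an edge of the corresponding base graph. Lichev found a component of linear order when the base graphs have bounded degree and their \emph{isoperimetric constants}
\[
i(H)=\min_{0<|S|\le |H|/2}\frac{e(S,V(H)\setminus S)}{|S|}
\]
are at least inverse polynomial in $t$. Diskin, Erde, Kang and Krivelevich strengthened this as follows. Here \whp{} means with probability tending to one as $t\to\infty$.

\begin{thm}[{\cite[Theorem 8]{DEKK}}]\label{t:old}
Let $C$ be a constant and $\epsilon>0$ a small enough constant. Let $G=\square_{j=1}^tG^{(j)}$, where $1\le\Delta(G^{(j)})\le C$ and $i(G^{(j)})\ge t^{-t^{1/4}}$ for all $j$, and let $p=\frac{1+\epsilon}{d}$. Then \whp{} $|L_1|=(1+o(1))y(\epsilon)|G|$ and $|L_2|=o(|G|)$.
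\end{thm}

For regular host graphs much more is known about $L_2$. It has logarithmic order in products of regular connected graphs of bounded order \cite{DEKKreg}, and Diskin and Krivelevich \cite{DK} extended this to regular graphs with suitable global and local expansion. Global expansion alone allows $L_2$ to be almost linear \cite{DEKKiso,KLS}. For irregular products we know of no bound beyond Theorem \ref{t:old}, and its authors posed the following problem.

\begin{question}[{\cite[Question 22]{DEKK}}]\label{q:old}
Can $|L_2|$ be polynomial in $|G|$ in the supercritical regime, for a product of bounded-degree graphs satisfying a mild isoperimetric assumption?
\end{question}

Our main result improves the bound on $|L_2|$ in the whole range of Theorem \ref{t:old}. Once the isoperimetric constants slightly exceed $1/t$, it gives $o(\sqrt{|G|})$. The orders of the base graphs are unrestricted.

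\begin{thm}\label{t:main}
For all constants $C\ge1$ and $\epsilon>0$ there is $c>0$ such that the following holds. Let $G=\square_{j=1}^tG^{(j)}$, where $1\le\Delta(G^{(j)})\le C$ for all $j$, and let $p=\frac{1+\epsilon}{d}$.
\begin{itemize}
\item[(a)] If $i(G^{(j)})\ge t^{-t^{1/4}}$ for all $j$, then \whp{} $|L_2|\le e^{-ct}|G|$.
\item[(b)] If $i(G^{(j)})\ge t^{-1}\log^{15}t$ for all $j$, then \whp{} $|L_2|\le e^{-ct}\sqrt{|G|}$.
\end{itemize}
\end{thm}

Part (a) is a short refinement of the argument in \cite{DEKK}, and the substance lies in (b). For connected base graphs of bounded order, (b) gives $|L_2|\le|G|^{1/2-\Omega(1)}$. The next theorem shows that the exponent $\frac12$ is optimal, and answers Question \ref{q:old} positively. Note that $C=3$ is allowed for all $\epsilon\le0.06$.

\begin{thm}\label{t:half}
Let $\epsilon,\alpha>0$ and let $C>2\sqrt2(1+\epsilon)$ be an integer. There is a fixed connected graph $H$ with $\Delta(H)\le C$ such that, for $G=H^{\square t}$ and $p=\frac{1+\epsilon}{d}$, \whp{} $|L_2|\ge|G|^{1/2-\alpha}$.
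\end{thm}

One might hope that (b) holds under the assumption of Theorem \ref{t:old}. This is false: below $1/t$ the optimal exponent is $1$.

\begin{thm}\label{t:one}
For every $\epsilon>0$ there is $C$ such that the following holds for every positive function $\iota(t)=o(1/t)$. There are base graphs with $1\le\Delta(G^{(j)})\le C$ and $i(G^{(j)})\ge\iota(t)$ such that, for $G=\square_{j=1}^tG^{(j)}$ and $p=\frac{1+\epsilon}{d}$, \whp{} $|L_1|=\Omega(|G|)$ and $|L_2|\ge|G|^{1-o(1)}$.
\end{thm}

The square root has a spectral origin. If $p$ is below the inverse spectral radius of an $n$-vertex graph by a constant factor, then its percolation components have order $O(\sqrt n)$; see Lemonnier, Scaman and Vayatis \cite{LSV} and Christoph, Morawski and Wigderson \cite{CMW}. Our task is to show that the part of $G$ far from the giant has spectral radius below $1/p$. Degrees alone do not detect this part, since a cluster can grow exponentially in a region of high degree and still die out. We therefore work with sets that sustain growth indefinitely, and connect them to the giant by moving one coordinate at a time.

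Section \ref{s:prelim} collects notation and tools. Section \ref{s:lower} proves Theorems \ref{t:half} and \ref{t:one}. Section \ref{s:upper} develops the framework just described and proves Theorem \ref{t:main}. Section \ref{s:disc} discusses what remains open.

\section{Preliminaries}\label{s:prelim}

We assume that $t$ is large and omit rounding signs. Implicit constants may depend on $C$ and $\epsilon$. Retained edges are called \emph{open}. We use the inequalities of Chernoff, Hoeffding, Azuma and Harris freely (see \cite{AS}).

We write $\lambda(H)$ for the spectral radius of $H$. For a vertex set $X$, we write $\lambda(X)$ for that of the induced subgraph, with $\lambda(\varnothing)=-\infty$. Norms are Euclidean or operator norms, and $M(v,X)=\sum_{u\in X}M(v,u)$ for a matrix $M$. In a product, $h(x,y)$ is the number of coordinates in which $x$ and $y$ differ. For $I\subseteq[t]$, the graph $G_I=\square_{j\in I}G^{(j)}$ has vertex set $V_I$, adjacency matrix $A_I$, spectral radius $\lambda_I$ and average degree $d_I$. Both $\lambda_I$ and $d_I$ are additive in $I$, and $\lambda_I\ge d_I$. The restrictions of a vertex $v$ and a set $X$ to the coordinates in $I$ are $v_I$ and $\pi_IX$. In the setting of Theorem \ref{t:main}, $t\le d\le Ct$ and $|G|\ge2^t$.

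\subsection{Known results}

Chung and Tetali \cite{CT} proved that $i(G_I)\ge\frac12\min_{j\in I}i(G^{(j)})$. In any graph $H$, a set $X$ with $|X|\le|H|/2$ has at least $i(H)|X|/\Delta(H)$ outside neighbours. Iterating this gives $\diam(H)=O(\Delta(H)\log|H|/i(H))$ and
\begin{equation}\label{e:growth}
|\{v:\dist(v,X)\ge r\}|\le|H|\exp\Big(-\frac{r\,i(H)}{2\Delta(H)}\Big)\qquad\text{whenever }|X|\ge|H|/2.
\end{equation}

By monotonicity, Theorem \ref{t:old} gives a component of linear order for every constant $\epsilon>0$. The following is a weak form of \cite[Lemma 17]{DEKK}, combined with Hoeffding's inequality for the degree of a uniformly random vertex.

\begin{lemma}[\cite{DEKK}]\label{l:dense}
Let $G$ be as in Theorem \ref{t:old} and let $p\ge\frac{1+\Omega(1)}{d}$. Then \whp{} all but $e^{-\Omega(t)}|G|$ vertices are within distance two of a component of $G_p$ of order at least $t^{t^{3/10}}$.
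\end{lemma}

The next statement follows from a theorem of van der Hofstad and Nachmias and the estimate $p_c=\frac1{N-1}+O(N^{-3})$ for the hypercube $Q^N$.

\begin{thm}[{\cite[Theorem 1.1 and (1.2)]{HN}}]\label{t:cube}
With probability tending to one as $N\to\infty$, the graph $Q^N_{1/(N-2)}$ has a component of order at least $2^N/N$.
\end{thm}

\subsection{Preliminary lemmas}

\begin{lemma}\label{l:walks}
Let $G$ be a product of at most $t$ graphs of maximum degree at most $C$, with adjacency matrix $A$, and let $q=O(1/t)$. There is a constant $C_1\ge1$ such that
\begin{equation}\label{e:walks}
q^kA^k(x,y)\le(C_1k/t)^{(k+h(x,y))/2}\qquad(1\le k\le t).
\end{equation}
Let $g=\sum_{0\le k\le\ell}q^kA^k$, where either $\ell=o(t)$, or $\ell=\infty$ and $q\lambda(G)\le1-\Omega(1)$. Then $g(x,y)=\one_{x=y}+O(1/t)$, and every set $X$ of $O(t)$ vertices satisfies
\begin{equation}\label{e:pairs}
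\sum_{x,y\in X,\ x\ne y}g(x,y)=O\Big(\frac{|X|\log t}{t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\sqrt{k/t}$. Entrywise, $A^k\le k!z^{-k}e^{zA}$, and $e^{zA}=\bigotimes_je^{zA_j}$. Each factor has diagonal entries $e^{O(z^2)}$ and off-diagonal entries $O(z)$. Since $A^k(x,y)=0$ when $h(x,y)>k$, this gives \eqref{e:walks}.

By \eqref{e:walks}, the terms of $g(x,y)$ with $1\le k\le3$ are $O(1/t)$, and those with $4\le k\le t/(2C_1)$ sum to $O(t^{-2})$. Later terms are absent or sum to $e^{-\Omega(t)}$. If $x\ne y$, then the terms $k=2,3$ are also $O(t^{-2})$, by $A^2(x,y)=O(1)$ and \eqref{e:walks} respectively. Thus $g(x,y)\le q\one_{x\sim y}+O(t^{-2})$.

It remains to note that $X$ spans at most $C|X|\log_2|X|$ edges. Indeed, for a uniformly random $v\in X$, the entropies of the coordinates $v_j$, each conditioned on all the others, sum to at most $\log_2|X|$. The $j$-th of these is at least the probability that $v$ has a neighbour in $X$ in direction $j$.
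\end{proof}

The next lemma says that a component which often comes close to a given set must meet it.

\begin{lemma}\label{l:close}
Let $G$ have $n\ge2^t$ vertices and maximum degree $O(t)$. Fix a spanning subgraph $H$ and a non-empty set $L\subseteq V(G)$. With probability at least $1-1/n$, every component of $H\cup G_{t^{-3}}$ disjoint from $L$ has, for every $r\ge0$, at most $2t^{5r}\log n$ vertices within distance $r$ of $L$ in $G$.
\end{lemma}

\begin{proof}
Let $N_j$ be the set of vertices at distance $j$ from $L$. Fix a vertex $v$ and $j\ge1$, and mark one edge from each vertex of $N_j$ to $N_{j-1}$. Expose the unmarked edges of $G_{t^{-3}}$. Then, while an unexposed marked edge touches the part of the component of $v$ found so far, expose it.

The answers are independent. By Chernoff's inequality, with probability at least $1-n^{-3}$, for every $k\ge t^4\log n$ at least $k/(2t^3)$ of the first $k$ answers are positive. If $S$ is the component of $v$, we make at least $|S\cap N_j|$ queries and receive at most $\Delta(G)|S\cap N_{j-1}|$ positive answers. Hence
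\[
|S\cap N_j|\le\max\{t^4\log n,\ t^5|S\cap N_{j-1}|\}.
\]
Take a union bound over $v$ and $j$. If $S\cap N_0=\varnothing$, induction gives $|S\cap N_j|\le t^{5j}\log n$.
\end{proof}

\section{Products with a large second component}\label{s:lower}

\subsection{Proof of Theorem \ref{t:half}}

We may assume $\alpha<\frac12$. Let $j$ be a large constant, and put $\ell=j^3$, $u=j^2(j^2-j)+j^2$ and $\delta=1/u$. Let $k$ be a much larger constant, and let $T$ be the complete binary tree of depth $k\ell$. Let $B$ be a connected $C$-regular circulant graph with one edge deleted. Form $H$ by joining the root of $T$ to an end of the deleted edge by a path of length $|T|$.

As $|B|$ runs through the even integers, $d(H)$ increases from about $2$ towards $C$ in steps of size $O(1/|T|)$. So we can arrange that
\[
\theta:=\frac{d(H)}{1+\epsilon}\in[2\sqrt2+\delta,\,2\sqrt2+2\delta],
\]
with $|H|/|T|$ bounded independently of $k$. Note that $p=1/(\theta t)$.

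We first show that \whp{} $L_1$ avoids $T^{\square t}$. The function $f(x)=2^{-\dist(x,B)/2}$ on $H$ satisfies $A_Hf\le2\sqrt2f$ outside $B$ and $A_Hf\le Cf$ on $B$. Let $F=f^{\otimes t}$, and let $U$ be the set of vertices with at most $\delta t/C$ coordinates in $B$. Then $pA_GF\le F$ on $U$. Iterate this inequality along walks stopped on leaving $U$. It follows that a given $v\in V(T)^t$ is connected to the complement of $U$ with probability at most
\[
\max_{w\notin U}\frac{F(v)}{F(w)}\le2^{k\ell t/2}\,2^{-|T|\delta t/(2C)}\le|T|^{-2t}.
\]
So \whp{} all components meeting $T^{\square t}$ lie in $U$. Since $2\sqrt2\le d(H)\le2+C|B|/|H|$, we have $|B|/|H|>2\delta/C$, and hence $|U|=o(|G|)$. By Theorem \ref{t:old}, \whp{} none of these components is $L_1$.

It remains to find a large component meeting $T^{\square t}$. Let $G^0$ be the $t$-th power of the binary tree of depth $\ell$, and let $o$ be its all-root vertex. Call a vertex a \emph{corner} if all its coordinates are leaves. We claim that the expected number $\mu$ of corners connected to $o$ in $G^0_p$ satisfies
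\begin{equation}\label{e:mu}
\mu\ge2^{(1-\alpha)\ell t/2}.
\end{equation}

As $\lambda(G^0)\le2\sqrt2\,t$, Lemma \ref{l:walks} applies to the infinite sum $g$ on $G^0$ with $q=p$. Let $\gamma$ be a path of length at most $ut$. By Harris's inequality and \eqref{e:pairs}, with probability at least $t^{-O(1)}$ no two vertices of $\gamma$ are joined by an open path avoiding $E(\gamma)$. If $\gamma$ is also open, it is the only open path between its ends. Hence $\mu\ge t^{-O(1)}\sum_\gamma p^{|\gamma|}$, summed over the paths of length at most $ut$ from $o$ to a corner. Every walk arises from its loop erasure by inserting a closed walk at each vertex, and $g(x,x)=1+O(1/t)$. So, at the cost of a constant factor, we may sum over walks instead of paths.

By the ballot theorem, there are $\Theta(2^{j^2}/j^2)$ sequences of $j^2$ steps $\pm1$ with sum $j$ and positive partial sums. Concatenate $j^2-j$ of these and append $j^2$ steps $+1$. This gives $2^{u-O(j^2\log j)}$ walks of length $u$ from $0$ to $\ell$ within $[0,\ell]$. Each is the depth sequence of $2^{(u+\ell)/2}$ root-to-leaf walks in the tree. Any $t$ such walks can be interleaved in $(ut)!/(u!)^t\ge t^{ut}(eu)^{-t}$ ways. Therefore
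\[
\mu\ge t^{-O(1)}\Big((2\sqrt2/\theta)^u\,2^{\ell/2-O(j^2\log j)}\Big)^t.
\]
Since $(2\sqrt2/\theta)^u\ge1/e$ and $j$ is large, \eqref{e:mu} follows.

For $0\le i<k$, every vertex of $T^{\square t}$ with all coordinates at depth $i\ell$ is the root of a copy of $G^0$, and these copies are edge-disjoint. The $2^{2\ell t}$ vertices with $i=2$ thus start independent Galton--Watson processes with mean $\mu$ and at most $2^{\ell t}$ children per vertex. In each process, the size $Z$ of generation $k-2$ satisfies $\E Z^2\le(1+2^{\ell t})(\E Z)^2$. By the Paley--Zygmund inequality, $Z\ge\frac12\mu^{k-2}$ with probability at least $2^{-\ell t-3}$. So \whp{} some process reaches this size. Finally, $\frac12\mu^{k-2}\ge|G|^{1/2-\alpha}$ for large $k$, because $|H|=O(2^{k\ell})$. \qed

\subsection{Proof of Theorem \ref{t:one}}

We build a region which is barely supercritical, and which becomes subcritical as soon as one coordinate tries to leave it.

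Let $k$ be a large absolute constant and put $N=k(t-1)$. Let $\ell\le t^2$ be a power of two with $\ell=\omega(t)$ and $\ell=o(1/\iota)$. The graph $H$ has three parts.
\begin{itemize}
\item $R=C_{4r}^{\square3}\square Q^{k-6}$, where $r=\lceil t^{1/3}\rceil$. This graph has $\Theta(t)$ vertices and covers $Q^k=C_4^{\square3}\square Q^{k-6}$.
\item $T$ is the complete binary tree with $\ell$ leaves, with each edge replaced by a path of length $\ell$. Its root $x_1$ is joined to a vertex $x_0$ of $R$.
\item $B$ has $4\ell^2$ vertices and contains a spanning cubic expander. The leaves of $T$ are joined to distinct vertices of $B$.
\end{itemize}
Let $F$ be the union of a complete binary tree of order $\Theta(\ell^{\ell/2})$ and a $4$-regular expander on the same vertices. Put $G=F\square H^{\square(t-1)}$, so that $|F|=|G|^{1-o(1)}$.

Let $C=\lceil3k(1+\epsilon)\rceil$. Starting from the cubic expander, add edges to $B$ one at a time, subject to $\Delta(B)\le C-1$. This takes $d(H)$ from below $4$ to above $(1+\epsilon)k$, and each edge changes $d$ by $o(1)$. We may therefore stop when
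\[
N-4\le1/p\le N-3.
\]

Let us check that $i(H)=\Omega(1/\ell)$. Suppose $X\subseteq V(H)$ has $b\ge1$ boundary edges. Passing to the complement, assume $|X\cap B|\le|B|/2$. Then $|X\cap B|=O(b)$, so $X$ contains $O(b)$ leaves of $T$. Let $X_0$ consist of the vertices of the unsubdivided tree that lie in $X$. Counting their children gives $2(|X_0|-O(b))\le|X_0|+b$, so $|X_0|=O(b)$. Thus $X$ meets $O(b)$ subdividing paths. As $|R|=O(\ell)$, we get $|X|=O(\ell b)$. So the base graphs are as required, and \whp{} $|L_1|=\Omega(|G|)$ by Theorem \ref{t:old}.

Next, we claim that $H_0=H-B$ has $\lambda(H_0)\le k+1/t$. Let $f$ be a function on $H_0$, with restrictions $f_R$ and $f_T$, and put $\mathcal E=\sum_{xy\in E(R)}(f(x)-f(y))^2$. The non-zero Laplacian eigenvalues of $C_{4r}^{\square3}$ have reciprocals summing to $O(r^3)$. Fourier expansion on the copy of this torus through $x_0$ therefore gives $f(x_0)^2\le\frac2t\|f_R\|^2+O(\mathcal E)$, with an absolute implicit constant. For large $k$,
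\[
\langle f,A_{H_0}f\rangle\le k\|f_R\|^2-\mathcal E+\tfrac2kf(x_0)^2+\tfrac k2f(x_1)^2+3\|f_T\|^2\le(k+1/t)\|f\|^2.
\]

Suppose an open path starts in $F\square R^{\square(t-1)}$ and leaves $F\square H_0^{\square(t-1)}$. Then it has a subpath in one of the $t-1$ copies of $F\square T\square H_0^{\square(t-2)}$ that uses at least $\ell\log_2\ell$ edges in the direction of $T$. Let $A'$ be the adjacency matrix of such a copy, with weight $2$ on the edges in that direction. Then $\|A'\|\le7+6+(t-2)(k+1/t)\le N-5$. The expected number of these subpaths is thus at most
\[
t\,\ell^{-\ell}\sum_{i\ge0}\langle\one,(pA')^i\one\rangle\le t\,\ell^{-\ell}N|G|=o(1).
\]
So \whp{} all components meeting $F\square R^{\square(t-1)}$ lie in $F\square H_0^{\square(t-1)}$, and have order $o(|G|)$.

To find a large one, fix $S\subseteq V(Q^N)$ with $|S|\ge2^N/N^3$. By Azuma's inequality, all but $o(2^N/N)$ vertices are within distance $N^{2/3}$ of $S$. Since $p\ge\frac1{N-2}+N^{-3}$, Theorem \ref{t:cube} and Lemma \ref{l:close} show that, with probability $1-o(1)$ uniformly in $S$, a component of $Q^N_p$ of order at least $2^N/N$ meets $S$.

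Now $R^{\square(t-1)}$ covers $Q^N$. As in Benjamini and Schramm \cite{BS}, an exploration of $Q^N_p$ can be lifted to the cover: keep one lift of each discovered vertex, and answer each query by inspecting the lifted edge. Call a subset of the cover \emph{wide} if its image has at least $2^N/N$ vertices. By Theorem \ref{t:cube} and transitivity, a given vertex has a wide component with probability at least $1/(2N)$.

Suppose we have reached a wide set in the copy of $R^{\square(t-1)}$ over $x\in V(F)$, and let $x'$ be a child of $x$ in the binary tree of $F$. With probability $1-o(1)$, open edges take us to a set in the copy over $x'$ whose image has at least $2^N/N^3$ vertices. By the last two paragraphs, we then reach a wide set there with probability $1-o(1)$. So the reached copies dominate percolation with parameter $1-o(1)$ on the tree below $x$. Start this process independently from each vertex at depth $\lceil2\log_2t\rceil$. By the second moment method, each attempt reaches $|F|^{1-o(1)}$ copies with probability $\Omega(1/t)$. Hence \whp{} one succeeds, and $|L_2|\ge|G|^{1-o(1)}$. \qed

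\section{Bounding the second-largest component}\label{s:upper}

Let $n=|G|$, and define $q$ by $(1-q)(1-t^{-3})=1-p$. Thus $G_p$ is distributed as $G_q\cup G_{t^{-3}}$, and $1/q=1/p+o(1)$. Until Section \ref{s:a} we assume that $i(G^{(j)})\ge\iota:=t^{-1}\log^{15}t$ for all $j$. Put
\[
s=\log^{-2}t,\qquad D=\lceil\log t\rceil,\qquad K=\log^5t,\qquad\eta=\frac{\epsilon}{10C(1+\epsilon)},
\]
and note that
\begin{equation}\label{e:slack}
d-1/p\ge10C\eta t.
\end{equation}

\subsection{Robust sets}

Let $M_j=\sum_{k=0}^D(sA_j)^k/k!$ and $M_I=\bigotimes_{j\in I}M_j$. The matrix $M_I$ is non-negative, its diagonal entries are at least $1$, and its row sums are at most $e^{sC|I|}$. Each eigenvalue of $M_j$ is within a factor $1\pm t^{-2}$ of the corresponding eigenvalue of $e^{sA_j}$. Hence $M_I\succeq\frac12e^{sA_I}$ in the positive semidefinite order, and $\frac12e^{s\lambda_I}\le\|M_I\|\le e^{s\lambda_I}$.

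For $X\subseteq V_I$, let $\capa(X)$ be the norm of the principal submatrix of $M_I$ on $X$. Equivalently, $\capa(X)=\|M_I^{1/2}\operatorname{diag}(\one_X)M_I^{1/2}\|$, so $\capa$ is monotone and subadditive. By Jensen's inequality,
\begin{equation}\label{e:cap}
\capa(X)\ge\tfrac12e^{s\lambda(X)}.
\end{equation}

A \emph{segment} of $I$ is an initial or final interval of the ordered set $I$. For $\mu\ge0$, call $X\subseteq V_I$ \emph{$\mu$-robust} if
\[
M_J(v_J,\pi_JX)\ge e^{-s\mu}\|M_J\|\qquad\text{for all }v\in X\text{ and all segments }J\text{ of }I.
\]
The condition is trivial for $J=\varnothing$. Unions of $\mu$-robust sets are $\mu$-robust, so every $X$ has a largest $\mu$-robust subset, denoted $X^\mu$. The product of a $\mu$-robust and a $\mu'$-robust set on disjoint sets of coordinates is $(\mu+\mu')$-robust.

\begin{lemma}\label{l:clean}
For $X\subseteq V_I$ and $\mu\ge0$, we have $\capa(X\setminus X^\mu)\le\frac12t^3e^{s(\lambda_I-\mu)}$. Consequently,
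\[
\lambda(X\setminus X^\mu)\le\lambda_I-\mu+3\log^3t.
\]
\end{lemma}

\begin{proof}
Start with $X$. While the current set violates the definition at some $v$ and $J$, delete all vertices with restriction $v_J$, and add $v_J$ to a set $Z_J$. This ends with $X^\mu$.

Fix $J$ with $Z_J\ne\varnothing$, and put $\alpha=2e^{-s\mu}\|M_J\|$. Summing in the order of deletion gives $\langle\one_Y,M_J\one_Y\rangle\le\alpha|Y|$ for all $Y\subseteq Z_J$, and in particular $\alpha\ge1$. By positive definiteness, $\langle\one_Y,M_J\one_{Y'}\rangle\le\alpha\sqrt{|Y||Y'|}$ for $Y,Y'\subseteq Z_J$.

We now use a dyadic decomposition, as in Bilu and Linial \cite{BL}. Let $f\ge0$ be a unit vector supported on $Z_J$, and let $Y_k=\{2^k\le f<2^{k+1}\}$. Then $\sum_k4^k|Y_k|\le1$ and
\[
\langle f,M_Jf\rangle\le4\sum_{k,l}2^{k+l}\langle\one_{Y_k},M_J\one_{Y_l}\rangle.
\]
The terms with $|k-l|\le t$ sum to at most $(2t+1)\alpha$. By the bound on row sums, the others sum to at most $2^{1-t}e^{sCt}\le1$. So $\capa(Z_J)\le9t\alpha$, and $\capa(Z_J\times V_{I\setminus J})\le18te^{-s\mu}\|M_I\|$. Sum over the at most $2t$ non-empty segments, and use \eqref{e:cap} for the second assertion.
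\end{proof}

\begin{lemma}\label{l:bulk}
Let $|I|\ge\log^6t$ and $\mu\ge\lambda_I-d_I+3\eta|I|$.
\begin{itemize}
\item[(i)] $|V_I\setminus V_I^\mu|\le e^{-\Omega(|I|)}|V_I|$.
\item[(ii)] If $X\subseteq V_I$ and $|X|=\Omega(|V_I|)$, then $X^\mu\ne\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:clean}, every $X\subseteq V_I$ satisfies
\begin{equation}\label{e:smallcap}
\capa(X\setminus X^\mu)=o\big(e^{s(d_I-2\eta|I|)}\big).
\end{equation}

(i) Call $v$ \emph{typical} if $v_J$ has degree at least $d_J-\eta|I|$ in $G_J$ for every segment $J$. By Hoeffding's inequality, all but an $e^{-\Omega(|I|)}$ fraction of the vertices are typical. For typical $v$, the row of $M_J$ at $v_J$ has sum at least
\[
\prod_{j\in J}(1+s\deg(v_j))\ge2e^{s(d_J-2\eta|I|)}\ge2e^{-s\mu}\|M_J\|.
\]
Let $Z=V_I\setminus V_I^\mu$ and let $v\in Z$ be typical. The normalised row of $M_I$ at $v$ is a product measure. If it gave $V_I^\mu$ mass at least $\frac12$, each of its marginals would give $\pi_JV_I^\mu$ mass at least $\frac12$, and $V_I^\mu\cup\{v\}$ would be $\mu$-robust. Therefore $M_I(v,Z)\ge e^{s(d_I-2\eta|I|)}$. Since $\sum_{v\in Z}M_I(v,Z)\le\capa(Z)|Z|$, \eqref{e:smallcap} shows that at most half of $Z$ is typical.

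(ii) Let $\mathbf u$ be the positive constant unit vector. The spectral measure of $A_I$ at $\mathbf u$ is the law of a sum of $|I|$ independent bounded variables, and has mean $d_I$. Let $\Pi$ project onto the eigenspaces with eigenvalue at least $d_I-\eta|I|$. By Chebyshev's inequality, $\|\mathbf u-\Pi\mathbf u\|=o(1)$. So $f=\one_X/\sqrt{|X|}$ has $\|\Pi f\|\ge\langle f,\mathbf u\rangle-o(1)=\Omega(1)$. Thus $\capa(X)=\Omega(e^{s(d_I-\eta|I|)})$, and \eqref{e:smallcap} gives $X^\mu\ne\varnothing$.
\end{proof}

\subsection{Connecting robust sets to the giant}

We reserve a few coordinates to supply fresh randomness. Let $k_0=\lceil60\log_2t\rceil$ and $t'=t-2k_0$. Relabel so that $G=G'\square F_1\square F_2$, where $G'=G_{[t']}$, each $F_i$ is a product of $k_0$ base graphs, and $F_1$ includes a base graph of largest order. Write $V',A,M,\lambda',d'$ for the objects associated with $G'$, and put
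\[
\mu_0=\lambda'-1/p-K,\qquad B=(V')^{\mu_0},\qquad m=s/q=\Theta(st),\qquad\Lambda=e^{sK/2}.
\]
By \eqref{e:slack}, Lemma \ref{l:bulk} applies with $I=[t']$ and $\mu=\mu_0$.

For $W\subseteq V'$, let $W^+$ be the set of vertices within distance $D+1$ of $W$. Write $W_0\to W_1$ if $M(v,W_1^+)\ge e^m\Lambda$ for every $v\in W_0$. Informally, a branching process started anywhere in $W_0$ expects at least $\Lambda$ descendants near $W_1$ after about $m$ generations.

\begin{lemma}\label{l:chain}
If $T\subseteq V'$, $|T|=\Omega(|V'|)$ and $R\ge2\diam(G')$, then there is a chain $B=W_0\to W_1\to\dots\to W_R\subseteq T$.
\end{lemma}

\begin{proof}
Let $Y=(V')^{\mu_1}$, where $\mu_1=4\log^3t$. The sets $B$, $Y$ and $T^{\mu_0}$ are non-empty by Lemmas \ref{l:clean} and \ref{l:bulk}. Since $B\to B$, it suffices to find chains of length $\diam(G')$ from $B$ to $Y$ and from $Y$ to $T^{\mu_0}$. So let $X$ and $X'$ be non-empty, and $\mu$-robust and $\mu'$-robust respectively, where $\mu+\mu'=\mu_0+\mu_1$.

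Let $W_{j,r}$ consist of the $v\in V'$ such that $v_{>j}\in\pi_{>j}X$ and $(v_{<j},x)\in\pi_{\le j}X'$ for some $x$ within distance $r$ of $v_j$. Take $v\in W_{j,r}$ with $r\ge1$, and fix such an $x$. Let $Z$ be the set of $u_{<j}$ such that $(u_{<j},x')\in\pi_{\le j}X'$ for some $x'$ within distance $D$ of $x$. The row of $M_j$ at $x$ is supported on such $x'$, so robustness of $X'$ gives
\[
e^{sC}M_{<j}(v_{<j},Z)\ge e^{-s\mu'}\|M_{\le j}\|.
\]
Also $Z\times\{v_j\}\times\pi_{>j}X\subseteq W_{j,r+D}\subseteq W_{j,r-1}^+$. Using robustness of $X$, we get
\[
M(v,W_{j,r-1}^+)\ge e^{-s(C+\mu+\mu')}\|M\|\ge\tfrac14e^{s(1/p+K-\mu_1)}\ge e^m\Lambda.
\]
Thus $W_{j,r}\to W_{j,r-1}$. With $r_j=\diam(G^{(j)})$, we have $X\subseteq W_{1,r_1}$, $W_{j,0}\subseteq W_{j+1,r_{j+1}}$ and $W_{t',0}=X'$. This gives a chain of length $\sum_jr_j=\diam(G')$.
\end{proof}

To turn a chain into an open path, we apply the second moment method to a measure on paths, in the manner of \cite{BPP}. The next lemma treats one step of the chain.

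\begin{lemma}\label{l:round}
There are a constant $a>1$ and a number $\tau\ge1$ such that the following holds with $\tau'=2\tau q^{-D-3}a^{2D+2}$. If $W_0\to W_1$, then for each $v\in W_0$ there is a probability measure $\nu_v$ on paths of length $O(m)$ from $v$ to $W_1^+$ such that independent $\gamma\sim\nu_v$ and $\gamma'\sim\nu_{v'}$, with ends $u$ and $u'$, satisfy
\begin{align}
\tau'\,\E a^{-h(u,u')}&\le e^{-m},\label{e:r1}\\
\E\Big[q^{-|E(\gamma)\cap E(\gamma')|}\big(1+\tau'a^{-h(u,u')}\big)\Big]&\le1+2e^{-m}+\tau a^{-h(v,v')}.\label{e:r2}
\end{align}
\end{lemma}

\begin{proof}
Fix a constant $C_2\ge\max\{2,Ctq\}$. Choose a large constant $c_0$, and then a much larger constant $a$. Put $\ell=c_0m$, $\tau=C_2^{\ell+1}$ and $\delta=1/(9c_0a)$. Note that $\tau'/\tau=e^{O(\log^2t)}$, whereas $\Lambda=e^{\frac12\log^3t}$.

\emph{The measures.} Give a walk $\gamma$ the weight $\wt(\gamma)=e^{-m}s^{|\gamma|}/|\gamma|!\le q^{|\gamma|}$. Let $\Gamma$ be the set of walks from $v$ to $W_1^+$ that change each coordinate at most $D$ times. Counting interleavings of coordinate walks gives $\wt(\Gamma)=e^{-m}M(v,W_1^+)\ge\Lambda$.

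Call a step \emph{repeated} if the walk changes its coordinate more than once. Let $\Gamma_1$ consist of the walks in $\Gamma$ with length in $[m/c_0,\ell]$ and at most $\delta m$ repeated steps. The walks of length $k$ from $v$ weigh at most $e^{-m}(C_2m)^k/k!$ in total, so the length condition removes weight at most $2$. If each repeated step receives an extra factor $s^{-1/2}$, the total weight is still at most $(1+O(s))^t$. So the second condition removes weight at most $s^{\delta m/2}e^{O(m)}\le1$.

A walk in $\Gamma_1$ of length $l$ which is not a path arises from a walk in $\Gamma$ by inserting a closed walk of some length $k\ge2$. The insertion multiplies the weight by $s^k(l-k)!/l!\le(es/l)^k\le(ec_0q)^k$. By Lemma \ref{l:walks}, these walks weigh at most
\[
\wt(\Gamma)\,\ell\max_x\sum_{k=2}^\ell(ec_0q)^kA^k(x,x)=O(s)\wt(\Gamma).
\]
Let $\nu_v$ be the normalised weight on the paths in $\Gamma_1$. Then $\nu_v(\gamma)\le2q^{|\gamma|}/\Lambda\le q^{|\gamma|}$, and $\nu_v$ is at most twice the normalised weight on $\Gamma_1$.

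\emph{Proof of \eqref{e:r1}.} Fix $u$ and put $\varphi(y)=a^{-h(u,y)}$. If $h(u,y)\le3\ell$, then
\[
qA\varphi(y)\le(C_2/a+3C\ell qa)\varphi(y)\le(2C_2/a)\varphi(y).
\]
Consequently,
\begin{equation}\label{e:phi}
q^kA^k\varphi(y)\le(2C_2/a)^k\qquad\text{if }h(u,y)\le2\ell\text{ and }k\le\ell.
\end{equation}
If $h(u,v')\le2\ell$, this gives $\E\varphi(u')\le2(2C_2/a)^{m/c_0}$. Otherwise $\varphi(u')\le a^{-\ell}$. For large $a$, both bounds imply \eqref{e:r1}.

\emph{Proof of \eqref{e:r2}.} By \eqref{e:r1}, vertex-disjoint pairs contribute at most $1+e^{-m}$. Let $g=\sum_{k\le\ell}q^kA^k$, whose row sums are at most $\tau$. Fix $\gamma$. A path $\gamma'$ meeting $\gamma$ is determined by three pieces of data:
\begin{itemize}
\item its part up to the first visit to $\gamma$;
\item its sequence of excursions, each joining two distinct vertices of $\gamma$ without using $E(\gamma)$;
\item its part after the last visit to $\gamma$.
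\end{itemize}
Indeed, the rest of $\gamma'$ consists of subpaths of $\gamma$ with known ends. We have
\[
\nu_{v'}(\gamma')q^{-|E(\gamma)\cap E(\gamma')|}\le2q^{|E(\gamma')\setminus E(\gamma)|}/\Lambda.
\]
By \eqref{e:pairs}, the sum of $q^{\text{length}}$ over single excursions is $O(s\log t)\le\frac12$, so the sum over sequences of excursions is at most $2$. By \eqref{e:phi}, the sum over last parts, including the factor $1+\tau'\varphi(u')$, is at most $(\ell+1)(\tau+2\tau')$. Hence intersecting pairs contribute at most
\begin{equation}\label{e:meet}
\frac{4(\ell+1)(\tau+2\tau')}{\Lambda}\,\Sigma\le\frac{\tau}{t}\,\Sigma,\qquad\text{where }\Sigma=\E\sum_{x\in\gamma}g(v',x).
\end{equation}

Put $r=h(v,v')$ and $\xi=2C_1\ell/t=o(1)$. By \eqref{e:walks}, $\sum_{k\le2\ell}q^kA^k(x,y)\le2\xi^{h(x,y)}$. If $r\ge\delta m$, then
\[
\Sigma\le\tau\sum_xg(v,x)g(x,v')\le\tau t\xi^r,
\]
so \eqref{e:meet} is at most $\tau^2\xi^{\delta m}\le e^{-m}$, as required.

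If $r<\delta m$, we show that $\Sigma\le ta^{-r}$, which also suffices. At the cost of a factor $2$, sample $\gamma$ from the normalised weight on $\Gamma_1$. Condition on its coordinate walks, of lengths $k_j$. Their interleaving is uniform, so we may generate it by giving coordinate $j$ a set of $k_j$ independent uniform jump times in $[0,1]$. Let $\gamma(\theta)$ be the position at time $\theta$. The gaps between consecutive times have equal means and are independent of the order. Hence the mean of $\sum_{x\in\gamma}\xi^{h(v',x)}$, with vertices counted with multiplicity, is
\[
(|\gamma|+1)\int_0^1\E\xi^{h(v',\gamma(\theta))}\,d\theta.
\]
The integrand factorises over the coordinates, and every factor is at most $1$. Each of the $r$ coordinates with $v_j\ne v'_j$ contributes at most $\xi+k_j\theta$, and these $k_j$ sum to at most $2\delta m$. At least $m/(2c_0)$ other coordinates have $k_j=1$, and each contributes $1-\theta+\theta\xi\le e^{-\theta/2}$. For $r\ge1$ put $z=\theta m/r$. By the AM--GM inequality, the integrand is at most
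\[
\big((\xi+2\delta z)e^{-z/(4c_0)}\big)^r\le(\xi+8c_0\delta)^r\le a^{-r}.
\]
This bound is trivial for $r=0$. Thus $\Sigma\le4(\ell+1)a^{-r}\le ta^{-r}$.
\end{proof}

\begin{lemma}\label{l:tube}
Let $P$ be a path from $x$ to $x'$ with $|P|\ge4\diam(G')$ vertices. Let $v\in B$, and let $T\subseteq V'$ have size $\Omega(|V'|)$. With probability at least $\exp(-2e^{-m}|P|)$, some vertex within distance $O(st)$ of $(v,x)$ is connected to $T\times\{x'\}$ in $(G'\square P)_q$.
\end{lemma}

\begin{proof}
Take the chain from Lemma \ref{l:chain} with $R=\lfloor|P|/2\rfloor$, and put $w_0=v$. In round $i$, sample a path from the measure $\nu_{w_{i-1}}$ for $W_{i-1}\to W_i$. From its end, follow a fixed shortest path to a vertex $w_i\in W_i$.

We place rounds $2,\dots,R$ in the last $2R-1$ copies of $G'$ along $P$. Each sampled path is followed by a \emph{connector}, which consists of an edge to the next copy, the shortest path, and another edge to the next copy. This gives a random path $\mathcal P$ from a vertex within distance $O(st)$ of $(v,x)$ to $T\times\{x'\}$. Two independent samples $\mathcal P,\mathcal P'$ can share edges only between the sampled paths of one round, or between the connectors of one round.

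Let $\Phi(w,w')=1+\tau a^{-h(w,w')}$. Suppose two connectors lead from $u,u'$ to $w,w'$ and share $b$ edges. Then $b\le D+3$, and $b=0$ unless $h(u,u')\le2D+2$. Also $h(w,w')\ge h(u,u')-2D-2$. So
\[
q^{-b}\Phi(w,w')\le1+\tau'a^{-h(u,u')}.
\]
By \eqref{e:r1}, $\E\Phi(w_1,w_1')\le1+e^{-m}$. By \eqref{e:r2}, each later round multiplies the mean of $q^{-\#\{\text{shared edges so far}\}}\Phi(w_i,w_i')$ by at most $1+2e^{-m}$. Hence
\[
\E q^{-|E(\mathcal P)\cap E(\mathcal P')|}\le(1+2e^{-m})^R.
\]
Let $Z$ be the average over $\mathcal P$ of $q^{-|E(\mathcal P)|}\one\{\mathcal P\text{ is open}\}$. Then $\E Z=1$, and $\E Z^2$ is the left side above. The lemma follows from $\mathbb P[Z>0]\ge1/\E Z^2$.
\end{proof}

We now use many disjoint paths $P$ to treat all of $B$ at once. Let $\rho(v)=\dist(v,B)$ for $v\in V'$. We regard functions on $V'$ as functions on $V(G)$ that ignore the reserved coordinates.

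\begin{lemma}\label{l:near}
There is $r_0=O(st)+t^{-7}\log n$ such that \whp{} $G_q$ has a component $L$ with $\dist(v,L)\le\rho(v)+r_0$ for all $v\in V(G)$.
\end{lemma}

\begin{proof}
Fix $y_0\in V(F_2)$ and expose the layer $G'\square F_1\square\{y_0\}$. By Theorem \ref{t:old}, \whp{} it has a component $L_0$ of linear order. Let $L$ be the component of $G_q$ containing $L_0$. A constant fraction of the $x\in V(F_1)$ are \emph{rich}, meaning that $L_0$ occupies at least a fixed constant fraction of $V'\times\{(x,y_0)\}$. It suffices to show that each $(v,x,y)$ with $v\in B$ and $y\ne y_0$ is within distance $r_0-1$ of $L$ with conditional probability at least $1-n^{-2}$.

Put $\zeta=t^{10}n^{1/t^8}$, so that $\zeta\ge t^2\log n$. We have $|F_1|\ge\frac12t^{60}n^{1/t}$. Every $X\subseteq V(F_1)$ with $|X|\le|F_1|/2$ has at least $t^{-1}\log^{13}t\,|X|$ outside neighbours. So there is a set $X_0$ of $\zeta^5$ vertices within distance $st+t^{-7}\log n$ of $x$. At most $\zeta^5t^{2+t^{-3}\log n}=o(|F_1|)$ vertices lie within distance $2+t^{-3}\log n$ of $X_0$. Choose a set $X_1$ of $\zeta^5$ rich vertices further from $X_0$ than this.

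After deleting any $\zeta^4$ vertices from $F_1$, every remaining set $X$ with $\zeta^5/2\le|X|\le|F_1|/2$ still has at least $2|X|/t$ outside neighbours. Growing balls around $X_0$ and $X_1$ then finds an $X_0$--$X_1$ path with at most $3t\log n\le\zeta$ vertices. We can therefore choose $\zeta^3$ vertex-disjoint such paths greedily.

Let $y_1$ be the penultimate vertex of a shortest path from $y$ to $y_0$ in $F_2$. Using the coordinates where $y_1$ and $y_0$ agree, find a $(k_0-1)$-dimensional subcube through $y_1$, which avoids $y_0$. Fix a Hamilton path of this subcube starting at $y_1$. Turn each chosen path $x_0\dots x_l$ into a path $P$ in $F_1\square(F_2-y_0)$ as follows. Over $x_0$, go from $y$ to $y_1$. Over $x_1,\dots,x_l$, traverse the Hamilton path alternately forwards and backwards, omitting the last traversal if $l$ is odd. Then $P$ ends at $(x_l,y_1)$. Since $\diam(G)=O(\iota^{-1}\log n)=o(t\log n)$,
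\[
4\diam(G')\le t\log n\le|P|\le t^{62}\log n.
\]

Apply Lemma \ref{l:tube} with $T=\{w:(w,x_l,y_0)\in L_0\}$, and expose one further edge into $L_0$. This connects $L_0$ to a vertex within distance $O(st)+t^{-7}\log n$ of $(v,x,y)$ with probability at least $q\exp(-2e^{-m}t^{62}\log n)\ge1/\zeta$. The $\zeta^3$ attempts use disjoint sets of unexposed edges, so all fail with probability at most $e^{-\zeta^2}\le n^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(b)}

We first find a subcritical set containing all vertices that are far enough from $B$. The required distance will depend on the vertex.

Let $b=\log^6t$, and partition $[t']$ into blocks $I_1,\dots,I_\kappa$ of sizes between $b$ and $2b$. Put $\mu^{(j)}=\lambda_{I_j}-d_{I_j}+3\eta|I_j|$, and let $T_j$ be the largest $\mu^{(j)}$-robust subset of $V_{I_j}$. By Lemma \ref{l:bulk}, $T_j$ contains at least half of $V_{I_j}$. Define
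\[
\psi_j(v)=\dist(v_{I_j},T_j),\qquad\psi=\sum_j\psi_j,\qquad U=\Big\{v\in V(G):\rho(v)>\sqrt t+\frac{\psi(v)}{\eta\kappa}\Big\}.
\]
Each of $\rho$, $\psi_j$ and $\psi$ changes by at most one along an edge.

\begin{lemma}\label{l:sub}
$\lambda(U)\le1/p-K/2$.
\end{lemma}

\begin{proof}
Write $U=U'\times V(F_1\square F_2)$. As $\lambda(F_1\square F_2)=O(\log t)$, it suffices to rule out $x:=\lambda(U')-1/p\ge-K$. Suppose this holds, and let $f\ge0$ be a unit top eigenvector of $G'[U']$, extended by zero. Let $e_j$ be the contribution of the directions in $I_j$ to $\langle f,Af\rangle$, so that $\sum_je_j=1/p+x$. Put
\[
\chi_j=\min\{1,(\rho-\psi_j)_+/\sqrt t\},\qquad n_j=\|\chi_jf\|^2.
\]
At each vertex of $U'$, all but at most $\eta\kappa$ of the $\chi_j$ equal $1$. Hence $\sum_j(1-n_j)\le\eta\kappa$. The eigenvalue equation gives the standard localisation identity
\begin{equation}\label{e:ims}
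\langle\chi_jf,A\chi_jf\rangle=\lambda(U')n_j-\sum_{uv\in E(G')}f(u)f(v)(\chi_j(u)-\chi_j(v))^2\ge\lambda(U')n_j-2C.
\end{equation}

Let $J=[t']\setminus I_j$. We have $\mu_0-\mu^{(j)}\ge0$; let $Z_j$ be the largest $(\mu_0-\mu^{(j)})$-robust subset of $V_J$. The set $T_j\times Z_j$ is $\mu_0$-robust, and so lies in $B$. Thus $v_J\in Z_j$ implies $\rho(v)\le\psi_j(v)$, and hence $\chi_j(v)=0$. By Lemma \ref{l:clean}, $\lambda(V_J\setminus Z_j)\le1/p+2K-d_{I_j}+3\eta|I_j|$. Therefore
\[
\langle\chi_jf,A\chi_jf\rangle\le e_j+\big(1/p+2K-d_{I_j}+3\eta|I_j|\big)n_j.
\]
Comparing with \eqref{e:ims} and using $3K\le\eta|I_j|$, we obtain
\[
e_j+2C\ge(x+K)n_j+d_{I_j}n_j-4\eta|I_j|.
\]
Sum over $j$. Since $\sum_jn_j\ge1$ and $\sum_jd_{I_j}(1-n_j)\le2Cb\eta\kappa\le2C\eta t$, we get
\[
1/p+x+2C\kappa\ge x+d'-6C\eta t.
\]
As $\kappa=o(t)$ and $d'=d-o(t)$, this contradicts \eqref{e:slack}.
\end{proof}

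\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Put
\[
\beta=t^{-1}\log^8t,\qquad w=e^{\beta\psi},\qquad X=\Big\{v\in V(G):\rho(v)>\frac{\log n}{50\log t}\Big\}.
\]
By Lemma \ref{l:bulk}(i), $|X|\le e^{-\Omega(t)}n$. By \eqref{e:growth} applied in $G'$, also $|X|\le n^{1-1/t^2}$. For a uniformly random vertex the $\psi_j$ are independent, and \eqref{e:growth} gives $\mathbb P[\psi_j\ge r]\le e^{-r\iota/(8Cb)}\le e^{-8\beta r}$. So $\sum_vw(v)^4\le2^\kappa n=e^{o(t)}n$. By the Cauchy--Schwarz inequality, there is a constant $c'>0$ such that
\begin{equation}\label{e:sigma}
\|w\one_X\|\le\sigma:=e^{-c't}n^{1/2-1/(8t^2)}.
\end{equation}

Apply Lemma \ref{l:close} with $H=G_q$ and the component $L$ from Lemma \ref{l:near}. It shows that \whp{} every component $S$ of $G_p$ not containing $L$ has, for each $r\ge0$, at most $Nt^{5r}$ vertices with $\rho\le\sqrt t+r$, where
\[
N=2t^{5(r_0+\sqrt t)}\log n\le e^{o(t)}n^{1/t^6}.
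\]
Group the vertices of $S\setminus U$ by their value of $\psi$, and note that $5\log t/(\eta\kappa)\le\beta/2$. We obtain
\begin{equation}\label{e:outside}
|S\setminus X|\le Nn^{1/10},\qquad\sum_{v\in S\setminus U}\frac1{w(v)}\le N\sum_{r\ge0}e^{-\beta r/2}\le tN.
\end{equation}
By \eqref{e:sigma}, $w\le\sigma$ on $X$, so $|(S\cap X)\setminus U|\le tN\sigma$. It remains to bound $|S\cap X\cap U|$.

Let $A_U$ be the adjacency matrix of $G[U]$, and put $\phi=\sum_{k\ge0}(pA_U)^k\one_{X\cap U}$. Then $\phi(v)$ bounds the expected number of vertices of $X$ in the component of $v$ in $G_p[U]$. We estimate $\phi$ by the method of Combes and Thomas \cite{CoT}. Take the inner product of $\phi-pA_U\phi=\one_{X\cap U}$ with $w^2\phi$. Since $w(u)/w(v)+w(v)/w(u)\le2\cosh\beta$ on every edge $uv$,
\[
\big(1-p\lambda(U)\cosh\beta\big)\|w\phi\|^2\le\sigma\|w\phi\|.
\]
By Lemma \ref{l:sub}, the bracket is at least $pK/2-\beta^2\ge1/t$. Thus $\|w\phi\|\le t\sigma$, and in particular $\phi\le t\sigma/w$. Moreover, the expected sum of $|S'\cap X|^2$ over the components $S'$ of $G_p[U]$ is at most $\langle\one_{X\cap U},\phi\rangle\le t\sigma^2$. So \whp{} each of these components has at most $t\sigma$ vertices in $X$.

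Now fix a vertex $v$, with component $S$ in $G_p$. Expose all edges not contained in $U$. Then explore $S$ by revealing components $S_1,S_2,\dots$ of $G_p[U]$ one at a time, from distinct vertices $u_1,u_2,\dots$. Each $u_i$ is either $v$ or a neighbour of a vertex of $S\setminus U$ that has already been reached. Put $Y_i=\min\{1,|S_i\cap X|/(t\sigma)\}$. Given the past, $S_i$ is a percolation component in a subgraph of $G[U]$, so $Y_i$ has mean at most $1/w(u_i)$. Hence $\exp\big(\sum_{i\le k}(Y_i-2/w(u_i))\big)$ is a supermartingale. By Markov's inequality and a union bound over $v$, \whp{} every exploration satisfies
\[
\sum_iY_i\le2\sum_i\frac1{w(u_i)}+2\log n.
\]
If $S$ does not contain $L$, then \eqref{e:outside} gives $\sum_i1/w(u_i)\le1+Ct\cdot e^\beta\cdot tN\le t^3N$. So $|S\cap X\cap U|=t\sigma\sum_iY_i\le4t^4N\sigma$. Since $n\ge2^t$, altogether
\[
|S|\le Nn^{1/10}+5t^4N\sigma\le e^{-ct}\sqrt n
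\]
for some constant $c>0$. This bounds all components but one, and so it bounds $L_2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}\label{s:a}

We run the sprinkling argument of \cite{AKS,DEKK}, allowing very unbalanced partitions. Let $p_0=\frac{1+\epsilon/2}{d}$ and $k=t^{t^{3/10}}$. Let $W$ be the union of the components of $G_{p_0}$ of order at least $k$. By Lemma \ref{l:dense}, for a small constant $c>0$, \whp{} at most $e^{-3ct}n$ vertices are at distance more than two from $W$. Call these vertices \emph{exceptional}. In particular, $|W|\ge n/t^3$.

Consider a partition $W=W_1\cup W_2$ that splits no component, with $|W_2|\ge|W_1|=z\ge e^{-2ct}n$. For given $z$ there are at most $(en/z)^{z/k}\le e^{tz/k}$ such partitions. Assign each vertex of $G$ to a nearest part. The resulting cut has at least $i(G)z$ edges, and only $o(i(G)z)$ of them touch exceptional vertices. Each other edge extends to a $W_1$--$W_2$ walk of length at most five. Greedily, we find $i(G)z/t^6$ edge-disjoint such walks. If we sprinkle with probability $t^{-2}$, none of them is open with probability at most $\exp(-i(G)z/t^{16})$.

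Since $t/k=o(i(G)/t^{16})$, a union bound shows that \whp{} the two sides of every such partition become connected. As $p_0+t^{-2}\le q$, \whp{} some component $L$ of $G_q$ contains all but $e^{-2ct}n$ vertices of $W$. Then all but $O(t^2)e^{-2ct}n$ vertices of $G$ are within distance two of $L$. By Lemma \ref{l:close}, \whp{} every component of $G_p$ not containing $L$ has order at most
\[
O(t^2)e^{-2ct}n+2t^{10}\log n\le e^{-ct}n.
\]
This completes the proof. \qed

\section{Discussion}\label{s:disc}

Fix $\epsilon>0$ and a large degree bound $C$, and consider products whose base graphs have isoperimetric constant at least $t^{-\gamma}$, as in Lichev's theorem. Theorems \ref{t:main}, \ref{t:half} and \ref{t:one} determine the best exponent $\alpha$ in a general bound $|L_2|\le|G|^{\alpha+o(1)}$ for every $\gamma>0$ other than $1$. It equals $\frac12$ for $\gamma<1$, and it equals $1$ for $\gamma>1$.

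We have not determined what happens for isoperimetric constants between $t^{-1}$ and $t^{-1}\log^{15}t$. The power $15$ has not been optimised, but our method must lose some logarithmic factor, because Lemma \ref{l:close} pays a power of $t$ for each step towards the giant.

\begin{question}
Does $|L_2|=o(\sqrt{|G|})$ hold \whp{} whenever the base graphs have bounded degree and $\min_ji(G^{(j)})=\omega(1/t)$?
\end{question}

For a fixed connected graph $H$, the second-largest component in the supercritical percolation of $H^{\square t}$ is logarithmic when $H$ is regular \cite{DEKKreg}, and polynomial for the graph of Theorem \ref{t:half}.

\begin{question}
For which $H$ and $\epsilon$ is $|L_2|$ polynomial in $|H|^t$, and what is the exponent? Which intermediate orders occur?
\end{question}

\end{document}
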